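\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\U}{\mathbb{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tp}{\mathbf{p}}
\newcommand{\SCF}{\mathrm{SCF}}
\newcommand{\DCF}{\mathrm{DCF}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}

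\title{Hecke correspondences and Lascar's question in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lascar asked whether trivial strongly minimal sets in differentially closed fields of characteristic zero are $\aleph_0$-categorical. We answer the corresponding question for minimal types in characteristic $p$. Over any imperfect separably closed field, and over any differentially closed field of characteristic $p$, we construct trivial minimal types which are not locally finite, in every finite transcendence degree. This includes degree one, where no such example exists in characteristic zero. Our examples consist of ordinary abelian varieties with a prescribed $p$-divisible group. For elliptic curves, we also determine the full induced structure.
\end{abstract}

\section{Introduction}

Zilber's trichotomy sorts the minimal sets of a differentially or separably closed field into three kinds: those governed by a field, those governed by a group, and the \emph{trivial} ones, on which every algebraic dependence is accounted for by pairs of points. The first two kinds underlie Hrushovski's proof of the function field Mordell--Lang conjecture \cite{Hru96}. The third is much less understood. A long-standing question, attributed to Lascar, asked whether a trivial strongly minimal set in a differentially closed field of characteristic zero must be $\aleph_0$-categorical, that is, whether only finitely many of its points can be algebraic over a given generic point. Hrushovski showed that this is so for sets of order one (see \cite{FM17}). Freitag and Scanlon \cite{FS18} showed that it fails for the third order equation satisfied by the $j$-function.

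This article treats the question in characteristic $p>0$. Let $T$ be either the theory $\SCF_{p,e}$ of separably closed fields with degree of imperfection $1\le e\le\infty$, or the theory $\DCF_p$ of differentially closed fields. Let $\U$ be a large saturated model of $T$, let $K\prec\U$ be a small model, and put $k=\overline{\F}_p\subset K$. In separably closed fields the role of strongly minimal sets is played by minimal types, so we use the following terminology.

\begin{defn}
A non-algebraic type $\tp$ over $K$ is \emph{minimal} if it has exactly one non-algebraic extension to each larger model. Realizations $y_1,\dots,y_n$ of $\tp$ are \emph{independent} if none of them lies in the model-theoretic algebraic closure $\acl$ of $K$ and the others. A minimal type is
\begin{enumerate}
\item \emph{trivial} if pairwise independent realizations are always independent;
\item \emph{locally finite} if $\acl(K,y_1,\dots,y_n)$ contains only finitely many realizations of $\tp$, for any realizations $y_1,\dots,y_n$.
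\end{enumerate}
The \emph{transcendence degree} of $\tp$ is that of $\acl(K,y)$ over $K$, for a realization $y$.
\end{defn}

Local finiteness is the form that $\aleph_0$-categoricity takes here, and the transcendence degree corresponds to the order of a differential equation. Lascar's question thus becomes the following. We know of no earlier answer to it, for any $p$ or $e$.

\begin{question}\label{q:lascar}
Is every trivial minimal type of $T$ locally finite? Is this at least true in transcendence degree one?
\end{question}

Our main result is that both parts have a negative answer.

\begin{theorem}\label{thm:main}
For every theory $T$ as above, every model $K$, and every integer $d\ge1$, there is a trivial minimal type over $K$ of transcendence degree $d$ which is not locally finite.
\end{theorem}

In transcendence degree one the example is easy to describe, and we can say exactly which of its points are dependent. For $b\in\U\setminus k$, let $E_b$ be the elliptic curve over $\U$ with $j$-invariant $b$. It is ordinary, but the connected--\'etale sequence of its $p$-divisible group need not split, because $\U$ is imperfect. For $a\in K\setminus K^p$, put
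\[
X(a)=\{\,b\in\U\setminus k:\ E_b[p^\infty]\simeq E_a[p^\infty]\text{ over $\U$, compatibly with the Weil pairings}\,\}.
\]
We write $\Phi_m$ for the $m$-th modular polynomial.

\begin{theorem}\label{thm:j}
Let $a,a_1,\dots,a_n\in K\setminus K^p$.
\begin{enumerate}
\item The set $X(a)$ is infinite and type-definable over $K$. Its elements outside $K$ realize a single type, which is minimal of transcendence degree one.
\item Elements $b_i\in X(a_i)\setminus K$, $1\le i\le n$, are algebraically dependent over $K$ if and only if $\Phi_m(b_i,b_j)=0$ for some $i\ne j$ and some $m$ prime to $p$.
\item If $b\in X(a)$ and the integer $m\ge1$ is a square in $\Z_p^\times$, then every root of $\Phi_m(b,x)$ lies in $X(a)$.
\end{enumerate}
In particular, the type in (1) is trivial and not locally finite.
\end{theorem}

Our sets are cut out by infinitely many conditions. The theory $\DCF_p$ also has strongly minimal \emph{definable} sets \cite{KLM25}, and we do not decide whether one of those can fail to be $\aleph_0$-categorical.

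\subsection{An application: definable sets of $j$-invariants}

Call a subvariety of $\A^n$ \emph{weakly special} if it is an irreducible component of a locus defined by equations of the forms $x_i=c$ and $\Phi_m(x_i,x_j)=0$, with $p\nmid m$. Recall that two minimal sets are \emph{non-orthogonal} if, over some model, they contain non-algebraic points which are interalgebraic. The next statement says that the field induces no structure on $X(a)$ beyond the Hecke correspondences.

\begin{corollary}\label{cor:induced}
Let $a,a'\in K\setminus K^p$.
\begin{enumerate}
\item The intersection of $X(a)^n$ with any definable subset of $\U^n$ equals its intersection with a finite Boolean combination of weakly special subvarieties.
\item The sets $X(a)$ and $X(a')$ are non-orthogonal if and only if $E_a[p^\infty]\simeq E_{a'}[p^\infty]$ over $\U$.
\end{enumerate}
\end{corollary}

\subsection{Outline of proof of Theorem \ref{thm:main}}

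Let $Y$ be the ordinary locus of a $d$-dimensional Hilbert modular variety, for a totally real field in which $p$ splits completely. A point $y\in Y(\U)$ has $d$ extension classes in the $p$-adic completion of $\U^\times$. Let $X_q$ be the set of points whose classes take a prescribed value $q$.
\begin{enumerate}
\item Serre--Tate theory and quantifier elimination show that the points of $X_q$ which are generic in $Y$ over $K$ realize a single type (Proposition \ref{prop:generic}).
\item For any $y\in X_q$, a higher derivation of $\U$ preserving $K$ also preserves the separable closure $M$ of $K(y)$. Its commutators with $\Gal(M/K(y))$ are $K$-linear, and they move $y$ by translations in Serre--Tate coordinates. Linear independence of characters lets us choose which coordinates move (Theorem \ref{thm:flow}).
\item For suitable $q$, these translations fill the formal neighborhood of any $y\in X_q\setminus Y(K)$. This proves minimality.
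\item Given pairwise independent points, some translation moves the first and fixes all the others. This proves triviality.
\item Prime-to-$p$ quasi-isogenies which respect the polarization preserve $X_q$, so local finiteness fails.
\end{enumerate}

\subsection{Prior and related work}

The differential closure of an isogeny class in characteristic zero was studied by Buium \cite{Bui95}. Theorem \ref{thm:j} is modelled on the description of this closure by Freitag and Scanlon \cite{FS18}, which Casale, Freitag and Nagloo \cite{CFN20} extended to Fuchsian groups. The idea of contradicting $\aleph_0$-categoricity with Hecke correspondences is taken from \cite{FS18}. Those papers rely on complex uniformization or on differential Galois theory in characteristic zero, neither of which we use.

In separably closed fields, minimal types and minimal groups were studied by Hrushovski \cite{Hru96}, Chatzidakis--Wood \cite{CW00} and Bouscaren--Delon \cite{BD02}, among others. Kowalski, Le\'on S\'anchez and Martin-Pizarro \cite{KLM25} recently exhibited strictly disintegrated, hence locally finite, strongly minimal sets in $\DCF_p$. They note that they found no earlier example of a trivial type of rank one in $\SCF_{p,\infty}$.

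Two ideas in our proof have precedents in arithmetic geometry. Voloch \cite{Vol96} proved that the Tate parameter is transcendental in characteristic $p$ by playing it off against Igusa's theorem. Chai \cite{Cha03} developed global Serre--Tate coordinates and related them to $p$-adic monodromy. The translations of Section \ref{sec:flow} are also closely related to the action of the formal multiplicative group on the Igusa tower studied by Howe \cite{How20}.

\subsection{Organization of the paper}

Section \ref{sec:setup} collects background and constructs the types. Section \ref{sec:flow} produces the translations. We prove Theorem \ref{thm:main} in Section \ref{sec:min}, and Theorem \ref{thm:j} and Corollary \ref{cor:induced} in Section \ref{sec:j}.

\section{Setup}\label{sec:setup}

We write $L^s$ for the separable closure of a field $L$. The words \emph{algebraic over} always have their field-theoretic meaning. A point of an irreducible $k$-variety $Y$ is \emph{generic over $K$} if it lies on no proper closed subvariety of $Y_K$.

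\subsection{Model theory}

The fields $K$ and $\U$ are separably closed and imperfect, and the extension $\U/K$ is regular. We use the following standard facts. For the first see \cite{Del88}, and for the second see \cite{Woo73,Woo76,KLM25}.
\begin{enumerate}
\item Let $T=\SCF_{p,e}$. An extension of models is elementary if and only if it is separable. If $K\subset L\subset\U$ and $\U/L$ is separable, then $\acl(L)=L^s$, and any isomorphism between two such subfields is elementary.
\item Let $T=\DCF_p$. The constants of a model are its $p$-th powers, and every small differential field extension of $K$ embeds in $\U$ over $K$. If $L\subset\U$ is a differential subfield whose field of constants is $L^p$, then $\acl(L)=L^s$, and any differential isomorphism between two such subfields is elementary.
\end{enumerate}
Call an extension $L/K$ \emph{relatively perfect} if it is separable and $L=KL^p$. The next lemma is the only place where the two theories need separate arguments.

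\begin{lemma}\label{lem:qe}
A small relatively perfect extension $L/K$ embeds in $\U$ over $K$. Any two $K$-embeddings are conjugate under $\Aut(\U/K)$, and for each of them $\acl(L)=L^s$.
\end{lemma}
\begin{proof}
By separability, $K$ and $L^p$ are linearly disjoint over $K^p$, so $L=K\otimes_{K^p}L^p$. Thus a $p$-basis of $K$ is a $p$-basis of $L$ and of $L^s$.

If $T=\SCF_{p,e}$, it follows that $L^s$ is an elementary extension of $K$, so it embeds in $\U$. For any $K$-embedding of $L$, the $p$-basis remains $p$-independent in $\U$. Hence $\U/L$ is separable and fact (1) applies.

If $T=\DCF_p$, the derivation $\partial$ of $K$ has the unique extension $\partial\otimes1$ to $L$, and its kernel is $L^p$. Since every derivation kills $L^p$, any $K$-embedding of fields $L\to\U$ respects the derivations. Now fact (2) applies.
\end{proof}

\begin{lemma}\label{lem:D}
Let $a\in K\setminus K^p$. There is a ring homomorphism $D:\U\to\U[[t]]$, congruent to the identity modulo $t$, such that $D(K)\subset K[[t]]$ and $D(a)=a+t$. It is the identity on $k$.
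\end{lemma}
\begin{proof}
Extend $a$ to a $p$-basis $B$ of $K$, and $B$ to a $p$-basis $B'$ of $\U$. As a $\U^{p^n}$-algebra, $\U$ is generated by $B'$, and the only relations specify the $p^n$-th powers of the generators. So there is a unique $\U^{p^n}$-algebra map $\U\to\U[t]/(t^{p^n})$ which sends $a$ to $a+t$ and fixes the rest of $B'$. These maps are compatible, and we let $D$ be their limit. We have $D(K)\subset K[[t]]$ because $K=K^{p^n}[B]$.
\end{proof}

\subsection{Extension classes}

For a local $\F_p$-algebra $R$, put
\[
H(R)=\varprojlim_n R^\times/(R^\times)^{p^n}.
\]
This is a $\Z_p$-module, written multiplicatively, and it is functorial in $R$. If $R$ is a field, it is torsion-free. We call $q\in H(K)$ \emph{primitive} if its image in $K^\times/(K^\times)^p$ is non-trivial. It then remains primitive in $H(\U)$.

Suppose that $R$ is complete and Noetherian, with maximal ideal $\mathfrak m$ and coefficient field $M$. Since $(1+\mathfrak m)^{p^n}\subset1+\mathfrak m^{p^n}$, the group $1+\mathfrak m$ is $p$-adically separated and complete. Therefore
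\begin{equation}\label{eq:split}
H(R)=H(M)\times(1+\mathfrak m).
\end{equation}
The first factor is trivial if $M$ is algebraically closed. The second is a torsion-free $\Z_p$-module if $R$ is reduced.

Let $G/R$ be an ordinary $p$-divisible group of height two and dimension one, equipped with an isomorphism to its Cartier dual. A \emph{framing} of $G$ is an isomorphism $\Q_p/\Z_p\simeq G^{\text{\'et}}$. By duality, it also identifies the connected part of $G$ with $\mu_{p^\infty}$. The fiber of $G[p^n]\to\Z/p^n$ above $1$ is then a $\mu_{p^n}$-torsor. By Kummer theory, these torsors define a class
\[
\kappa(G)\in H(R),
\]
whose formation commutes with base change. Multiplying the framing by $u\in\Z_p^\times$ changes both identifications, and replaces $\kappa(G)$ by $\kappa(G)^{u^2}$.

Framings exist over separably closed fields, and they lift uniquely to complete local rings. Suppose that $G$ is defined over a field $L$, and let $\chi:\Gal(L^s/L)\to\Z_p^\times$ describe the Galois action on the Tate module of $G^{\text{\'et}}$. For any framing over $L^s$, we obtain
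\begin{equation}\label{eq:galois}
\sigma(\kappa(G))=\kappa(G)^{\chi(\sigma)^2}\quad\text{in }H(L^s),\qquad \sigma\in\Gal(L^s/L).
\end{equation}

\subsection{Admissible varieties}

Let $Y$ be a smooth irreducible $k$-variety of dimension $d$, carrying $p$-divisible groups $G_1,\dots,G_d$ as above. A framing of a point $y\in Y(R)$ is a framing of each $G_{v,y}$. It gives a tuple $\kappa(y)=(\kappa_v(y))\in H(R)^d$. Let $\chi_v:\pi_1(Y)\to\Z_p^\times$ be the character attached to $G_v^{\text{\'et}}$, and put $\psi_v=\chi_v^2$.

\begin{defn}\label{def:adm}
We say that $Y$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(ST)] For every algebraically closed field $\Omega\supset k$ and every framed $y\in Y(\Omega)$, the completed local ring of $Y_\Omega$ at $y$ is $\Omega[[s_1,\dots,s_d]]$, where $1+s_v$ is the class of $G_v$ over that ring.
\item[(I)] The image of $(\psi_v):\pi_1(Y)\to(\Z_p^\times)^d$ is the full group of squares.
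\end{itemize}
\end{defn}

Products of admissible varieties are admissible. If $y$ is generic over $K$, then $\Gal(K(y)^s/K(y))$ surjects onto $\pi_1(Y)$. Consequently,
\begin{equation}\label{eq:open}
\text{$(\psi_v)$ has open image on $\Gal(L^s/L)$, for every finitely generated extension $L/K(y)$.}
\end{equation}

In the examples below, (ST) is the theorem of Serre and Tate; see \cite[Theorem 2.1]{Kat81} and \cite[Appendix]{Mes72}.

\begin{example}\label{ex:hilbert}
Let $F$ be a totally real field of degree $d$ in which $p$ splits completely, with ring of integers $\cO$. Fix $N\ge4$ prime to $p$. Let $Y$ be the moduli space over $k$ of ordinary $d$-dimensional abelian varieties $A$ with an action of $\cO$, an $\cO$-linear principal polarization, and a $\mu_N$-level structure \cite{Rap78}. We index the primes of $\cO$ above $p$ by $v=1,\dots,d$, and take $G_v=A[v^\infty]$. Then $Y$ is smooth of dimension $d$. Ribet's theorem states that $Y$ is irreducible and that $(\chi_v)$ is surjective \cite[\S4]{DR80}. So $Y$ is admissible.
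\end{example}

\begin{example}\label{ex:modular}
Let $N\ge3$ be prime to $p$. The ordinary locus of a connected component of the modular curve $Y(N)_k$ is admissible, since $\chi$ is surjective by Igusa's theorem \cite{Igu68}, \cite[\S12.6]{KM85}. The ordinary locus of $\A^1_k\setminus\{0,1728\}$, with an elliptic curve whose $j$-invariant is the coordinate, is also admissible. Indeed, it is \'etale over the moduli stack of elliptic curves, and $\psi$ is unchanged by quadratic twists.
\end{example}

\subsection{The generic type}

For $Y$ admissible and $q=(q_v)\in H(K)^d$, define
\[
X_q=\{\,y\in Y(\U):\ \kappa(y)=q\text{ in $H(\U)^d$ for some framing of $y$}\,\}.
\]
This set is type-definable over $K$. Indeed, framings modulo $p^n$ are parametrized by a finite \'etale cover of $Y$, on which each $\mu_{p^n}$-torsor is Zariski locally given by a unit. So the condition modulo $p^n$ is definable. By compactness of $(\Z_p^\times)^d$, these conditions together define $X_q$.

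\begin{lemma}\label{lem:sep}
Let $L\supset k$ be any field. Let $y$ be a framed point of $Y$ over the field $M=L(y)^s$, and let $w_v\in M^\times$ be congruent to $\kappa_v(y)$ modulo $L^\times(M^\times)^p$. Then $M$ is separable algebraic over $L(w_1,\dots,w_d)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be an algebraic closure of $M$. The field $L'=L(y,w)$ is finitely generated over $L(w)$, and $M/L'$ is separable algebraic. So it suffices to show that every $L(w)$-derivation $\delta:L'\to\Omega$ is zero.

Extend $\delta$ to $M$. The homomorphism $x\mapsto x+\varepsilon\delta(x)$ carries $y$ to a point of $Y(\Omega[\varepsilon]/\varepsilon^2)$ with classes $1+\varepsilon\,\delta(w_v)/w_v=1$. By (ST), this point is the constant deformation of $y$. Hence $\delta$ vanishes on $L(y)$, and therefore on $M$.
\end{proof}

\begin{proposition}\label{prop:generic}
The set $X_q$ contains points which are generic in $Y$ over $K$, and they all have the same type $\tp_q$ over $K$. If $y_1,\dots,y_n$ are such points, then $\acl(K,y_1,\dots,y_n)$ is algebraic over $K(y_1,\dots,y_n)$.
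\end{proposition}
\begin{proof}
Let $M=K(Y)^s$, and frame the generic point $\eta\in Y(M)$. For $n\ge1$, choose $w_{v,n}\in M^\times$ representing $\kappa_v(\eta)/q_v$ modulo $p^n$-th powers. Let $x_{v,n}$ be its $p^n$-th root in an algebraic closure, and put $M_n=M(x_{1,n},\dots,x_{d,n})$. We have $x_{v,n+1}^p\in x_{v,n}M^\times$, so the fields $M_n$ increase. Let $M_q$ be their union.

We claim that $M_q/K$ is relatively perfect. By Lemma \ref{lem:sep}, for each $n$ the $d$ elements $w_{v,n}$ form a separating transcendence basis of $M/K$. So the $x_{v,n}$ form one of $M_n/K$, and $M_q/K$ is separable. Moreover,
\[
M=KM^p(w_{1,1},\dots,w_{d,1})\subset KM_q^p,\qquad x_{v,n}\in x_{v,n+1}^pM\subset KM_q^p.
\]
This proves the claim. By Lemma \ref{lem:qe}, $M_q$ embeds in $\U$ over $K$. The image of $\eta$ is a generic point lying in $X_q$.

Conversely, let $y\in X_q$ be generic. Choose a $K$-embedding $M\to\U$ sending $\eta$ to $y$. It sends each $\kappa_v(\eta)$ to $q_v^{u_v}$, for some square $u_v\in\Z_p^\times$. By (I) and \eqref{eq:galois}, we can compose it with an element of $\Gal(M/K(Y))$ so that every $u_v$ equals $1$. Each $w_{v,n}$ then becomes a $p^n$-th power in $\U$, so the embedding extends to $M_q$. Lemma \ref{lem:qe} now shows that the type of $y$ does not depend on $y$.

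Finally, each $y_i$ is defined over a copy of $M_q$ in $\U$ which is algebraic over $K(y_i)$. The compositum of these copies is relatively perfect over $K$, and Lemma \ref{lem:qe} gives the last assertion.
\end{proof}

\section{Stability under Serre--Tate translations}\label{sec:flow}

\begin{setup}\label{setup}
Let $Y$ be admissible, let $q\in H(K)^d$, and let $y\in X_q$ be any point, not necessarily generic. Put $M=K(y)^s\subset\U$ and $\Gamma=\Gal(M/K(y))$, and view the $\psi_v$ as characters of $\Gamma$. Choose a framing of $y$ such that the classes $\kappa_v=\kappa_v(y)\in H(M)$ map to $q_v$ in $H(\U)$.

Fix a homomorphism $D$ as in Lemma \ref{lem:D}. Using \eqref{eq:split}, define $z_v\in1+tK[[t]]$ by
\[
D(q_v)=q_vz_v\quad\text{in }H(K[[t]]).
\]
Let $\mathcal A$ be the group of automorphisms of $M[[t]]$ which fix $K[[t]]$ pointwise and are the identity modulo $t$. For $\phi\in\mathcal A$, define $c_v(\phi)\in1+tM[[t]]$ by $\phi(\kappa_v)=\kappa_vc_v(\phi)$.
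\end{setup}

Let $\Omega$ be an algebraic closure of $M$. For $\phi\in\mathcal A$, the point $\phi(y)\in Y(\Omega[[t]])$ is a deformation of $y$. In the notation of (ST), it has coordinates $1+s_v=c_v(\phi)$. Since $\phi$ fixes $K$, this deformation stays inside every $K$-subvariety containing $y$. The main result of this section provides many such deformations.

\begin{theorem}\label{thm:flow}
Let $S$ be a set of non-trivial characters of $\Gamma$. There exist $\phi\in\mathcal A$ and $r\ge0$ such that
\[
c_v(\phi)=\begin{cases}z_v^{\,p^r}&\text{if }\psi_v\in S,\\ 1&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:indep}
Let $Y$ and $Y'$ be admissible, and let $y\in X_q\subset Y(\U)$ and $y'\in X_{q'}\subset Y'(\U)$. Suppose that $q_1$ is primitive. Suppose also that, on the absolute Galois group of $K(y,y')$, the character $\psi_1$ of $y$ is non-trivial and differs from every character $\psi'_w$ of $y'$. Then $y$ is not algebraic over $K(y')$.
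\end{corollary}

We first check that $D$ and $\Gamma$ act on the same ring.

\begin{lemma}\label{lem:stable}
We have $D(M)\subset M[[t]]$, and $D(\kappa_v)=\kappa_vz_v$ in $H(M[[t]])$.
\end{lemma}
\begin{proof}
Fix $n\ge1$, and let $D_n$ be the reduction of $D$ modulo $t^{p^n}$. Let $w_v\in M^\times$ represent $\kappa_v/q_v$ modulo $p^n$-th powers. Then $w_v$ is a $p^n$-th power in $\U$, so $D_n(w_v)=w_v$. Hence $D_n$ maps $K(w)$ into $M[t]/(t^{p^n})$.

By Lemma \ref{lem:sep}, each $x\in M$ is a simple root of a polynomial $f$ over $K(w)$. The element $D_n(x)$ is the unique root of $D_n(f)$ lifting $x$. By Hensel's lemma, this root lies in $M[t]/(t^{p^n})$. This proves the first assertion.

The component of $D(\kappa_v)$ in $1+tM[[t]]$ can be computed in $1+t\U[[t]]$. There it equals $z_v$, because $\kappa_v=q_v$ in $H(\U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
By Lemma \ref{lem:stable}, $D$ extends to a continuous automorphism of $M[[t]]$ which fixes $t$ and maps $K[[t]]$ onto itself. Let $\Gamma$ act on $M[[t]]$ through the coefficients. For $\sigma\in\Gamma$, put
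\[
\phi_\sigma=\sigma^{-1}D\sigma D^{-1}.
\]
This is the identity on $K[[t]]$ and modulo $t$, so it lies in $\mathcal A$.

Write $\zeta_v=D^{-1}(z_v)\in1+tK[[t]]$ and $u=\psi_v(\sigma)$. By Lemma \ref{lem:stable} and \eqref{eq:galois},
\[
\kappa_v\ \xmapsto{\ D^{-1}\ }\ \kappa_v\zeta_v^{-1}\ \xmapsto{\ \sigma\ }\ \kappa_v^{u}\zeta_v^{-1}\ \xmapsto{\ D\ }\ \kappa_v^{u}z_v^{u-1}\ \xmapsto{\ \sigma^{-1}\ }\ \kappa_vz_v^{u-1}.
\]
That is,
\begin{equation}\label{eq:comm}
c_v(\phi_\sigma)=z_v^{\psi_v(\sigma)-1}.
\end{equation}

Let $\mathcal A_0\subset\mathcal A$ consist of those $\phi$ for which every $c_v(\phi)$ lies in $1+tK[[t]]$. We have $c_v(\phi\phi')=c_v(\phi)\cdot\phi(c_v(\phi'))$. So $\mathcal A_0$ is a subgroup, and each $c_v$ is a homomorphism on it.

For $\phi\in\mathcal A$, the additive map $\phi-1$ increases the $t$-adic order. Thus $\phi^{p^n}-1=(\phi-1)^{p^n}$ vanishes modulo $t^{p^n}$, and $\phi^\alpha$ is defined for all $\alpha\in\Z_p$. Also, $c_v(\phi)\equiv\phi(x)/x$ modulo $t^{p^n}$, where $x\in M^\times$ is any representative of $\kappa_v$ modulo $p^n$-th powers. So $c_v$ is continuous, and $c_v(\phi^\alpha)=c_v(\phi)^\alpha$ for $\phi\in\mathcal A_0$.

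Let $\Psi$ be the set of distinct non-trivial characters among the $\psi_v$. By linear independence of characters, the functions $\psi-1$, for $\psi\in\Psi$, are linearly independent over $\Q_p$. Hence the vectors $(\psi(\sigma)-1)_{\psi\in\Psi}$, for $\sigma\in\Gamma$, span $\Q_p^\Psi$. We can therefore find $r\ge0$ and finitely many $\sigma_i\in\Gamma$ and $\alpha_i\in\Z_p$ such that, for $\psi\in\Psi$,
\[
\sum_i\alpha_i(\psi(\sigma_i)-1)=\begin{cases}p^r&\text{if }\psi\in S,\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:comm}, the product $\phi=\prod_i\phi_{\sigma_i}^{\alpha_i}$, taken in any order, has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Let $a\in K^\times$ represent $q_1$ modulo $p$-th powers. Then $a\notin K^p$, and we take $D$ with $D(a)=a+t$. We have $z_1\equiv1+t/a$ modulo $t^p$, so $z_1\ne1$.

Apply Theorem \ref{thm:flow} to the point $(y,y')$ of $Y\times Y'$, with $S=\{\psi_1\}$. For the resulting $\phi$, the deformation $\phi(y')$ has trivial classes. By (ST) it is constant, so $\phi$ fixes $K(y')$. If $x\in M$ is algebraic over $K(y')$, then $\phi(x)\in M[[t]]$ is algebraic over $M$. Hence $\phi(x)$ lies in $M$ and equals $x$.

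If $y$ were algebraic over $K(y')$, then $\phi$ would fix $K(y)^s$, and with it the class $\kappa_1(y)$. This is impossible, since $c_1(\phi)=z_1^{p^r}\ne1$.
\end{proof}

\section{Minimality and proof of Theorem \ref{thm:main}}\label{sec:min}

Fix $d\ge1$. By weak approximation applied to the coefficients of a monic polynomial, there is a totally real field $F$ of degree $d$ in which $p$ splits completely. Throughout this section, $Y$ is the corresponding variety from Example \ref{ex:hilbert}. Choose $a\in K\setminus K^p$ and distinct elements $\lambda_1,\dots,\lambda_d\in k$, and let $q_v\in H(K)$ be the class of $a-\lambda_v$. Each $q_v$ is primitive. Minimality will follow from the next statement.

\begin{theorem}\label{thm:min}
Every $y\in X_q\setminus Y(K)$ is generic in $Y$ over $K$.
\end{theorem}

To apply Theorem \ref{thm:flow}, we need to know that the characters $\psi_v$ remain non-trivial on every positive-dimensional subvariety of $Y$.

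\subsection{Unit root characters}

We use the theorem of Zarhin and Mori: over a finitely generated field of characteristic $p$, the rational $\ell$-adic Tate module of an abelian variety ($\ell\ne p$) is semisimple, and it determines the variety up to isogeny. See \cite{Zar14}, which includes the case $p=2$.

\begin{lemma}\label{lem:tate}
Let $L_0$ be a finitely generated field of characteristic $p$. Let $A$ and $A'$ be ordinary $d$-dimensional abelian varieties over $L_0$, with actions of $\cO$ and $\cO$-linear polarizations. Suppose that, for some $v$, their characters $\chi_v$ agree on an open subgroup of $\Gal(L_0^s/L_0)$. Then $A$ and $A'$ are geometrically isogenous.
\end{lemma}
\begin{proof}
After a finite extension of $L_0$, the characters agree. Spread $A$ and $A'$ out to ordinary abelian schemes over a normal variety with function field $L_0$. Let $x$ be a closed point, with residue field of cardinality $Q$.

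The Frobenius endomorphism of $A_x$ satisfies $\pi^2-\tau\pi+Q=0$ for some $\tau\in\cO$, and its characteristic polynomial is $N_{F/\Q}(X^2-\tau X+Q)$. The image of $\tau$ under the embedding $\cO\to\cO_v=\Z_p$ is $\alpha+Q/\alpha$, where $\alpha=\chi_v(\Frob_x)$. So $A_x$ and $A'_x$ have the same $\tau$, and hence the same characteristic polynomial. We conclude by the Chebotarev density theorem and the theorem just quoted.
\end{proof}

\begin{proposition}\label{prop:nontrivial}
If $y\in Y(\U)\setminus Y(K)$, then every $\psi_v$ is non-trivial on $\Gal(K(y)^s/K(y))$.
\end{proposition}
\begin{proof}
Let $W$ be the smooth locus of the Zariski closure of $y$ in $Y_K$. Since $K(y)/K$ is regular, $W$ is non-empty and geometrically irreducible. Since $K$ is separably closed, $W$ has a $K$-point $y_0$. Choose a finitely generated subfield $K_0\subset K$ over which $W$ descends to a subvariety $W_0$, with $y_0\in W_0(K_0)$.

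Suppose that $\psi_v$ is trivial on $\Gal(K(y)^s/K(y))$. This group surjects onto the geometric fundamental group of $W_0$. So the character $\psi_v$ of $\pi_1(W_0)$ factors through $\Gal(K_0^s/K_0)$, where it is the character attached to $y_0$. By Lemma \ref{lem:tate}, applied over $K_0(y)$, the abelian varieties $A_y$ and $A_{y_0}$ are geometrically isogenous.

As $A_{y_0}$ is ordinary, each group scheme $A_{y_0}[n]$ over $\overline{K}_0$ is the product of a constant group and a connected diagonalizable group. Over any algebraically closed extension, its subgroup schemes are therefore defined over $\overline{K}_0$. So $A_y$ descends to $\overline{K}_0$, and so do its endomorphisms, polarization and level structure. Thus $y$ is algebraic over $K$. Since $\U/K$ is regular, we get $y\in Y(K)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}

\begin{proof}
We use Setup \ref{setup}, with $D(a)=a+t$. Then $z_v=1+\beta_vt$, where the elements $\beta_v=(a-\lambda_v)^{-1}$ are distinct and non-zero. By Proposition \ref{prop:nontrivial} and Theorem \ref{thm:flow}, there is $\phi\in\mathcal A$ with $c_v(\phi)=(1+\beta_vt)^{p^r}$ for all $v$.

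For $1\le i\le d$, let $\phi_i$ be the continuous automorphism of $M[[t_1,\dots,t_d]]$ which fixes the variables and acts on $M$ as $\phi$ does, with $t_i$ in place of $t$. The composite $\Theta=\phi_1\cdots\phi_d$ fixes $K$. The deformation $\Theta(y)$ of $y$ corresponds under (ST) to the homomorphism
\[
\theta:\Omega[[s_1,\dots,s_d]]\longrightarrow\Omega[[t_1,\dots,t_d]],\qquad
s_v\longmapsto\prod_{i=1}^d(1+\beta_vt_i)^{p^r}-1=\Big(\sum_{i=1}^d\beta_v^{\,i}e_i\Big)^{p^r}.
\]
Here $e_1,\dots,e_d$ are the elementary symmetric polynomials in $t_1,\dots,t_d$.

The matrix $(\beta_v^{\,i})$ is invertible. So the radical of the ideal generated by the $\theta(s_v)$ contains every $e_i$, and is the maximal ideal. Hence $\theta$ is finite. Its source is a domain with the same dimension as its target, so $\theta$ is injective.

Now let $f$ be a regular function on an open subset of $Y_K$ containing $y$, with $f(y)=0$. Then $\theta(f)=f(\Theta(y))=\Theta(f(y))=0$. Thus $f$ vanishes in the completed local ring of $Y_\Omega$ at $y$, and so $f=0$. This means that $y$ is generic over $K$.
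\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We show that the type $\tp_q$ has the required properties. By Proposition \ref{prop:generic}, it has transcendence degree $d$.

\emph{Minimality.} Theorem \ref{thm:min} and Proposition \ref{prop:generic} apply equally well to any small model $K'\succ K$. A realization of a non-algebraic extension of $\tp_q$ to $K'$ lies in $X_q\setminus Y(K')$. It is therefore generic over $K'$, and its type over $K'$ is uniquely determined.

\emph{Triviality.} Let $y_1,\dots,y_n$ be pairwise independent realizations of $\tp_q$. For each $i\ge2$, there is a model containing $K$ and $y_i$ over which $y_1$ is not rational. By Theorem \ref{thm:min} over that model, $(y_1,y_i)$ is generic in $Y\times Y$ over $K$.

Apply \eqref{eq:open} to these pairs. On the absolute Galois group of $K(y_1,\dots,y_n)$, the character $\psi_1$ of $y_1$ is then non-trivial, and it differs from all the characters of $y_2,\dots,y_n$. By Corollary \ref{cor:indep} with $Y'=Y^{n-1}$, the point $y_1$ is not algebraic over $K(y_2,\dots,y_n)$. By Proposition \ref{prop:generic}, it does not lie in $\acl(K,y_2,\dots,y_n)$. The same holds for the other indices, so the $y_i$ are independent.

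\emph{Failure of local finiteness.} Let $y$ realize $\tp_q$, and choose a prime $\ell\nmid pN$. The orbit of $T_\ell A_y$ under $\SL_2(F\otimes\Q_\ell)$ consists of infinitely many self-dual $\cO$-stable lattices $\Lambda\subset V_\ell A_y$. Each one determines a point $y_\Lambda\in Y(k(y)^s)$, together with an $\ell$-power quasi-isogeny $A_y\to A_{y_\Lambda}$ which respects the action of $\cO$, the polarizations and the level structures.

This quasi-isogeny identifies the polarized $p$-divisible groups, so $y_\Lambda\in X_q$. The points $y$ and $y_\Lambda$ are interalgebraic over $k$, so $y_\Lambda$ is generic over $K$. Thus $y_\Lambda$ realizes $\tp_q$ and lies in $\acl(K,y)$.

It remains to see that $\Lambda\mapsto y_\Lambda$ has finite fibers. Two lattices in the same fiber differ by an $\cO$-linear $\ell$-power self-quasi-isogeny $\gamma$ of $A_y$ which preserves the polarization. Suppose that $\gamma$ acts on $A_y[v^\infty]^{\text{\'et}}$ by $u_v\in\Z_p^\times$. Then $q_v^{u_v^2}=q_v$ in $H(\U)$, so $u_v=\pm1$. Endomorphisms of an ordinary abelian variety act faithfully on its geometric $p$-power torsion. Hence there are at most $2^d$ such $\gamma$.
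\end{proof}

\section{The $j$-line}\label{sec:j}

Let $Y$ now be the ordinary locus of $\A^1_k\setminus\{0,1728\}$, as in Example \ref{ex:modular}. We begin by matching the definition in the introduction with that of Section \ref{sec:setup}.

\begin{lemma}\label{lem:concrete}
For $b\in Y(\U)$, the class $\kappa(b)\in H(\U)$ is primitive if and only if $b\notin\U^p$. For $a\in K\setminus K^p$, we have $X(a)=X_q$ with $q=\kappa(a)$.
\end{lemma}
\begin{proof}
The field $\U^p$ is separably closed. If $b\in\U^p$, then $\kappa(b)$ comes from $H(\U^p)$ and is not primitive. Conversely, let $w\in k(b)^s$ represent $\kappa(b)$ modulo $p$-th powers. By Lemma \ref{lem:sep}, $b$ is separable algebraic over $k(w)$. So $w\in\U^p$ implies $b\in\U^p$.

An extension of $\Z/p^n$ by $\mu_{p^n}$ which is killed by $p^n$ is determined by the torsor above $1$. Isomorphisms between such extensions over $\U$ are unique, since $\mu_{p^n}(\U)=1$. Hence two framed groups over $\U$ are isomorphic exactly when their classes agree. The Weil pairing is alternating and trivial on the connected part, so it is determined by the duality between the connected part and the \'etale quotient. Thus an isomorphism of framed groups respects the Weil pairings. Conversely, an isomorphism respecting the pairings carries a framing to a framing with the same class.
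\end{proof}

An isogeny $E_b\to E_{b'}$ of degree $m$ prime to $p$ identifies the $p$-divisible groups and multiplies the Weil pairing by $m$. For corresponding framings, we therefore have
\begin{equation}\label{eq:isog}
\kappa(b')=\kappa(b)^m.
\end{equation}

The next proposition is a geometric version of Lemma \ref{lem:tate}. Much more general results on unit root monodromy are known (see \cite{Cha03,DA23}), but this case has a short direct proof.

\begin{proposition}\label{prop:geom}
Let $b_1,b_2\in\U\setminus K$. Suppose that their characters $\psi$ agree on an open subgroup of the absolute Galois group of $K(b_1,b_2)$. Then $E_{b_1}$ and $E_{b_2}$ are geometrically isogenous.
\end{proposition}
\begin{proof}
By \eqref{eq:open}, the field $K(b_1,b_2)$ has transcendence degree one over $K$. Over a finite separable extension, the two characters $\chi_1$ and $\chi_2$ agree. This extension lies in $\U$, so it is the function field of a smooth geometrically connected curve over $K$.

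Spreading out, we obtain a normal irreducible scheme $B$ of finite type over $\F_p$, with function field contained in $K$, and a smooth curve $\mathcal C\to B$ with a section and geometrically connected fibers. We may arrange that the two curves extend to ordinary elliptic curves $\mathcal E_1,\mathcal E_2$ over $\mathcal C$, and that $j(\mathcal E_1)$ is non-constant on every fiber.

The character $\epsilon=\chi_1/\chi_2$ of $\pi_1(\mathcal C)$ is trivial on the geometric generic fiber. So on the generic fiber it equals the pullback of its restriction to the section. Since $\mathcal C$ is normal, the same holds on $\mathcal C$. Thus $\epsilon$ comes from a character of $\pi_1(B)$.

Let $s\in B$ be a closed point, and put $c=\epsilon(\Frob_s)\in\Z_p^\times$. We claim that $c$ is a root of unity. For a closed point $x\in\mathcal C_s$ of degree $m$ over $s$, let $\alpha_i=\chi_i(\Frob_x)$ be the unit root of $\mathcal E_{i,x}$. Then
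\[
\alpha_1/\alpha_2=c^m,
\]
and $F_i=\Q(\alpha_i)\subset\Q_p$ is an imaginary quadratic field. In particular $c$ is algebraic. By Deuring's theorem, infinitely many imaginary quadratic fields occur as endomorphism algebras of ordinary elliptic curves over $k$. As $j(\mathcal E_1)$ omits only finitely many values on $\mathcal C_s$, we can choose $x$ with $F_1\not\subset\Q(c)$.

Suppose that $F_1\ne F_2$. The three non-trivial automorphisms of $F_1F_2$ send $\alpha_1/\alpha_2$ to $\bar\alpha_1/\alpha_2$, $\alpha_1/\bar\alpha_2$ and $\alpha_2/\alpha_1$. None of these equals $\alpha_1/\alpha_2$. So $\Q(c^m)=F_1F_2$, contrary to the choice of $x$. Hence $F_1=F_2$, and $c^m\in F_1\cap\Q(c)=\Q$. Since $\alpha_1$ and $\alpha_2$ have the same norm, $c^m=\pm1$. This proves the claim.

Roots of unity in $\Z_p$ have order dividing $2(p-1)$. By the Chebotarev density theorem, $\epsilon$ has finite order. Lemma \ref{lem:tate}, with $F=\Q$, completes the proof.
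\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:j}]
For any model $K'\succ K$, an element of $\U\setminus K'$ is transcendental over $K'$. Part (1) thus follows from Lemma \ref{lem:concrete} and Proposition \ref{prop:generic}.

Isogenies of degree prime to $p$ are defined over $\U$, so part (3) follows from \eqref{eq:isog}. Since $E_b$ has no complex multiplication, different values of $m$ give different roots.

One implication in (2) is clear. For the other, we may suppose that $b_1$ is algebraic over $K(b_2,\dots,b_n)$. By \eqref{eq:open}, the character $\psi$ of $b_1$ is non-trivial on the absolute Galois group of $K(b_1,\dots,b_n)$. The class $\kappa(a_1)$ is primitive. So by Corollary \ref{cor:indep}, this character equals that of $b_j$ for some $j\ge2$. By Proposition \ref{prop:geom}, there is a geometric isogeny between $E_{b_1}$ and $E_{b_j}$.

Choose one of minimal degree. The $p$-part of its kernel is either connected or \'etale. Passing to the dual isogeny and exchanging the two indices if necessary, we may assume that it is connected. The isogeny is then a power of Frobenius followed by a cyclic isogeny of degree $m$ prime to $p$. So $\Phi_m(b_1^{p^r},b_j)=0$ for some $r\ge0$, and $b_j$ is separable algebraic over $k(b_1^{p^r})$. Since $b_j\notin\U^p$ by Lemma \ref{lem:concrete}, we have $r=0$.

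The final assertion follows from (2), (3) and the description of $\acl$ in Proposition \ref{prop:generic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:induced}]
For (1), enlarge $K$ so that the given set is definable over it. Let $\mathbf b=(b_1,\dots,b_n)\in X(a)^n$, and let $W\subset\A^n_K$ be its Zariski closure. By compactness, it suffices to show that $W$ is weakly special, and that $W$ determines the type of $\mathbf b$ over $K$.

Reorder the coordinates so that $b_1,\dots,b_r$ represent the prime-to-$p$ isogeny classes among the coordinates outside $K$. By Theorem \ref{thm:j}(2), $\dim W=r$. The equations $x_i=c$ ($c\in K$) and $\Phi_m(x_i,x_j)=0$ ($p\nmid m$) satisfied by $\mathbf b$ define a locus of dimension at most $r$. Hence $W$ is one of its components.

Choose $N\ge3$ prime to $p$ and divisible by the degrees of the cyclic isogenies involved. Level $N$ structures on $E_{b_1},\dots,E_{b_r}$ give a point $y$ of an admissible variety $Y'$, namely a product of $r$ ordinary loci of components of $Y(N)_k$. This point is generic over $K$. There is a $K$-morphism $\pi:Y'_K\to W$ with $\pi(y)=\mathbf b$, and $K(Y')$ is finite separable over $K(W)$.

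Let $\mathbf b'\in X(a)^n$ be another point with Zariski closure $W$. As $\U$ is separably closed, $\mathbf b'=\pi(y')$ for a generic point $y'\in Y'(\U)$. Both $y$ and $y'$ lie in $X_{(q,\dots,q)}$, where $q=\kappa(a)$. By Proposition \ref{prop:generic} they have the same type over $K$, and hence so do $\mathbf b$ and $\mathbf b'$.

For (2), suppose that $b\in X(a)$ and $b'\in X(a')$ are non-algebraic and interalgebraic over some model. By Theorem \ref{thm:j}(2), they are related by an isogeny of degree prime to $p$, so $E_a[p^\infty]\simeq E_{a'}[p^\infty]$. Conversely, such an isomorphism gives $\kappa(a')=\kappa(a)^u$ for some $u\in\Z_p^\times$. Choose an integer $m\ge1$ such that $m/u$ is a square in $\Z_p^\times$. By \eqref{eq:isog}, for every $b\in X(a)$ the roots of $\Phi_m(b,x)$ lie in $X(a')$. So the two sets are non-orthogonal.
\end{proof}

\begin{thebibliography}{KLM25}

\bibitem[BD02]{BD02}
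E.~Bouscaren and F.~Delon.
\newblock Minimal groups in separably closed fields.
\newblock {\em J. Symbolic Logic}, 67:239--259, 2002.

\bibitem[Bui95]{Bui95}
A.~Buium.
\newblock Geometry of differential polynomial functions, III: moduli spaces.
\newblock {\em Amer. J. Math.}, 117:1--73, 1995.

\bibitem[CFN20]{CFN20}
G.~Casale, J.~Freitag, and J.~Nagloo.
\newblock Ax--Lindemann--Weierstrass with derivatives and the genus $0$ Fuchsian groups.
\newblock {\em Ann. of Math. (2)}, 192:721--765, 2020.

\bibitem[Cha03]{Cha03}
C.-L.~Chai.
\newblock Families of ordinary abelian varieties: canonical coordinates, $p$-adic monodromy, Tate-linear subvarieties and Hecke orbits.
\newblock Preprint, 2003.

\bibitem[CW00]{CW00}
Z.~Chatzidakis and C.~Wood.
\newblock Minimal types in separably closed fields.
\newblock {\em J. Symbolic Logic}, 65:1443--1450, 2000.

\bibitem[D'A23]{DA23}
M.~D'Addezio.
\newblock Parabolicity conjecture of $F$-isocrystals.
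\newblock {\em Ann. of Math. (2)}, 198:619--656, 2023.

\bibitem[Del88]{Del88}
F.~Delon.
\newblock Id\'eaux et types sur les corps s\'eparablement clos.
\newblock {\em M\'em. Soc. Math. France (N.S.)}, 33, 1988.

\bibitem[DR80]{DR80}
P.~Deligne and K.~Ribet.
\newblock Values of abelian $L$-functions at negative integers over totally real fields.
\newblock {\em Invent. Math.}, 59:227--286, 1980.

\bibitem[FM17]{FM17}
J.~Freitag and R.~Moosa.
\newblock Finiteness theorems on hypersurfaces in partial differential-algebraic geometry.
\newblock {\em Adv. Math.}, 314:726--755, 2017.

\bibitem[FS18]{FS18}
J.~Freitag and T.~Scanlon.
\newblock Strong minimality and the $j$-function.
\newblock {\em J. Eur. Math. Soc.}, 20:119--136, 2018.

\bibitem[How20]{How20}
S.~Howe.
\newblock A unipotent circle action on $p$-adic modular forms.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 7:186--226, 2020.

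\bibitem[Hru96]{Hru96}
E.~Hrushovski.
\newblock The Mordell--Lang conjecture for function fields.
\newblock {\em J. Amer. Math. Soc.}, 9:667--690, 1996.

\bibitem[Igu68]{Igu68}
J.~Igusa.
\newblock On the algebraic theory of elliptic modular functions.
\newblock {\em J. Math. Soc. Japan}, 20:96--106, 1968.

\bibitem[Kat81]{Kat81}
N.~Katz.
\newblock Serre--Tate local moduli.
\newblock In {\em Surfaces alg\'ebriques}, Lecture Notes in Math. 868, pages 138--202. Springer, 1981.

\bibitem[KLM25]{KLM25}
P.~Kowalski, O.~Le\'on S\'anchez, and A.~Martin-Pizarro.
\newblock Forking independence in differentially closed fields of positive characteristic.
\newblock arXiv:2511.04911, 2025.

\bibitem[KM85]{KM85}
N.~Katz and B.~Mazur.
\newblock {\em Arithmetic moduli of elliptic curves}.
\newblock Ann. of Math. Studies 108. Princeton University Press, 1985.

\bibitem[Mes72]{Mes72}
W.~Messing.
\newblock {\em The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}.
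\newblock Lecture Notes in Math. 264. Springer, 1972.

\bibitem[Rap78]{Rap78}
M.~Rapoport.
\newblock Compactifications de l'espace de modules de Hilbert--Blumenthal.
\newblock {\em Compositio Math.}, 36:255--335, 1978.

\bibitem[Vol96]{Vol96}
J.~F. Voloch.
\newblock Transcendence of elliptic modular functions in characteristic $p$.
\newblock {\em J. Number Theory}, 58:55--59, 1996.

\bibitem[Woo73]{Woo73}
C.~Wood.
\newblock The model theory of differential fields of characteristic $p\ne0$.
\newblock {\em Proc. Amer. Math. Soc.}, 40:577--584, 1973.

\bibitem[Woo76]{Woo76}
C.~Wood.
\newblock The model theory of differential fields revisited.
\newblock {\em Israel J. Math.}, 25:331--352, 1976.

\bibitem[Zar14]{Zar14}
Yu.~G. Zarhin.
\newblock Abelian varieties over fields of finite characteristic.
\newblock {\em Cent. Eur. J. Math.}, 12:659--674, 2014.

\end{thebibliography}

\end{document}
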